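\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\PA}{\ensuremath{\mathsf{PA}}}
\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\HOD}{\ensuremath{\mathsf{HOD}}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Tail}{\mathrm{Tail}}

\begin{document}

\title{J\'onsson models of arithmetic and set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model is J\'onsson if it has no proper elementary submodel of its own cardinality. Gaifman and Knight found J\'onsson models of Peano arithmetic of size $\aleph_1$. The standard construction cannot go beyond $\aleph_1$, and because of Ehrenfeucht's lemma it always realizes uncountably many types. We remove both limitations. A completion of $\PA$ or of $\ZFC$ has a J\'onsson model of size $\kappa$ if and only if there is a J\'onsson algebra of size $\kappa$, and the model can then be chosen to realize only countably many types. In particular, $\PA$ has a J\'onsson model of size $\aleph_2$. The set-theoretic case does not need $V=\HOD$, but it does need the axiom of choice: some completion of $\ZF$ has no J\'onsson models. We also show that every completion of $\PA$ has an $\omega_1$-like J\'onsson model realizing only countably many types, and that in $L$ the same is true of $\kappa$-like models for every regular uncountable $\kappa$ that is not weakly compact.
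\end{abstract}

\section{Introduction}

A model is \emph{J\'onsson} if it has no proper elementary submodel of the same cardinality. For a model of Peano arithmetic ($\PA$), this says that every subset of full size defines all the elements of the model. Gaifman~\cite{Gaifman} and Knight~\cite{Knight} proved that there are such models of size $\aleph_1$. They are obtained from elementary chains in which each new element defines everything that came before it. Since an element defines only countably many others, such a chain must stop at $\omega_1$. Moreover, Ehrenfeucht's lemma~\cite{Ehrenfeucht} says that two distinct elements, one definable from the other, never have the same type, and so the resulting models realize uncountably many types.

This leaves two long-standing questions; for background, see~\cite[chapters 2 and 12]{KS} and~\cite{Kossak}. Does $\PA$ have a J\'onsson model of size $\aleph_2$, or of any size above $\aleph_1$? And can an $\omega_1$-like J\'onsson model realize only countably many types? We know of no earlier example of either kind.

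One may ask about large J\'onsson models of set theory as well, where there is a further difficulty. Fuchs, Gitman and Hamkins~\cite{FGH} showed that Ehrenfeucht's lemma carries over to the ordinal-definable elements of a model of set theory, but that it fails for arbitrary elements once a Cohen real has been added. This might suggest that arithmetical methods for controlling definability are confined to models of $V=\HOD$. We shall answer both questions affirmatively, and we shall find that for J\'onsson models of set theory, the axiom of choice is enough.

\begin{thm}\label{thm:intro}\
\begin{enumerate}
\item Let $T$ be a completion of $\PA$ or of $\ZFC$, and let $\kappa$ be an infinite cardinal. Then $T$ has a J\'onsson model of size $\kappa$ if and only if there is a J\'onsson algebra of size $\kappa$. In this case, $T$ has such a model realizing only countably many types.
\item If $\ZF$ is consistent, then some completion of $\ZF$ has no J\'onsson model of any size.
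\item Every completion of $\PA$ has an $\omega_1$-like J\'onsson model realizing only countably many types. If $V=L$, then the same holds with $\kappa$-like models, for every regular uncountable $\kappa$ that is not weakly compact.
\end{enumerate}
\end{thm}

The three statements are theorem~\ref{thm:main}, theorem~\ref{thm:ZF} and corollary~\ref{cor:long}. Here a \emph{J\'onsson algebra} is a structure with countably many finitary operations that has no proper subalgebra of its own size. These exist on every $\aleph_n$, on every successor of a regular cardinal and on $\aleph_{\omega+1}$, and if $V=L$ they exist on every infinite cardinal (see~\cite{Eisworth,Kanamori}). So arithmetic and set theory have J\'onsson models in every cardinality in which any countable theory has one.

In section~\ref{sec:classic}, we replace a given J\'onsson algebra by a locally finite one. In section~\ref{sec:canonical}, we derive a canonical partition theorem for finite algebras from the Ramsey theorem of Hubi\v cka and Ne\v set\v ril~\cite{HN}. This is used in section~\ref{sec:main} to place the algebra inside a model in such a way that every new ordinal is interdefinable, over one fixed integer, with a finite subset of the algebra. The use of structural Ramsey theory to build large models of arithmetic goes back to Abramson and Harrington~\cite{AH}. Mills~\cite{Mills} controlled the submodels of arbitrarily large models when they form a distributive lattice, and the use of canonical partitions to control submodels is due to Schmerl~\cite{Schmerl}. What we add is the realization of an algebra of arbitrary size whose operations have arbitrary arity.

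Finally, section~\ref{sec:long} treats $\kappa$-like models by an independent argument, which combines a variant of Gaifman's minimal types with Todorcevic's walks on ordinals~\cite{Todorcevic}.

\section{The classic J\'onsson models}\label{sec:classic}

Throughout, $b$ is \emph{definable from} $a$ if it is definable with $a$ as the only parameter, and types have no parameters. We first record the limitation of the classic construction.

\begin{obs}
Suppose that $\gen{a_\beta\mid\beta<\lambda}$ is a sequence of distinct elements of a model of $\PA$, each definable from all the later ones individually. Then $\lambda\le\omega_1$, and the $a_\beta$ have pairwise distinct types.
\end{obs}

\begin{proof}
Only countably many elements are definable from $a_\beta$, so every $\beta<\lambda$ is countable. The second claim is Ehrenfeucht's lemma.
\end{proof}

We shall therefore arrange that each generator of our model defines only finitely many other generators, and let the J\'onsson property come from functions of several generators.

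\begin{defn}
An \emph{ordered algebra} is a linear order $A$, possibly empty, together with a function $F$ assigning an element of $A$ to each nonempty finite subset of $A$. An \emph{embedding} is a strictly increasing map $e$ with $e(F(s))=F(e[s])$ for all $s$. We write $\gen{X}$ for the subalgebra generated by $X$. The algebra is \emph{locally finite} if $\gen X$ is finite whenever $X$ is.
\end{defn}

\begin{lem}\label{lem:locfin}
If there is a J\'onsson algebra on the infinite cardinal $\kappa$, then there is a locally finite ordered algebra $(\kappa,<,F)$ that is generated by each of its subsets of size $\kappa$.
\end{lem}

\begin{proof}
List the term operations of the J\'onsson algebra as $t_1,t_2,\dots$, where $t_i$ has arity $k_i\le i$. The list includes all the terms obtained by permuting or identifying variables. For $s=\{x_1<\dots<x_i\}$, let
\[F(s)=\min\bigl(x_1,\ t_i(x_1,\dots,x_{k_i})\bigr).\]
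Suppose that $X\subseteq\kappa$ has size $\kappa$ and $\xi<\kappa$. The set $X\setminus(\xi+1)$ generates the original algebra, so $\xi=t_i(x_1,\dots,x_{k_i})$ for some $i$ and some increasing tuple from this set. Adding larger elements of $X$ to the tuple, we get $s\subseteq X$ of size $i$ with $F(s)=\xi$.

For local finiteness, we use only that $F(s)\le\min s$. Suppose that $X$ is finite and $S=\gen X$ is infinite. Since $S$ is bounded by $\max X$, there is a least $\delta$ such that $S\setminus\delta$ is finite, and $\delta$ is a limit ordinal. Choose $\eta<\delta$ above the elements of $X\cap\delta$, and above those of the finitely many values $F(s)$, for $s\subseteq S\setminus\delta$, that are less than $\delta$. Then $S\setminus[\eta,\delta)$ contains $X$. It is also closed under $F$, because a subset of it either lies in $S\setminus\delta$ or has its minimum below $\eta$. So $S\setminus\eta$ is finite, contrary to the choice of $\delta$.
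\end{proof}

\section{A canonical partition theorem}\label{sec:canonical}

We rely on the Ramsey theorem for finite models, due to Hubi\v cka and Ne\v set\v ril~\cite{HN}; see also~\cite{EHN}. It concerns finite linearly ordered structures in a language that may have partial function symbols. Embeddings must preserve the order and respect both the domains and the values of the functions.

\begin{thm}[\cite{HN}]\label{thm:HN}
For any such structures $A$ and $B$ and any $r<\omega$, there is such a structure $C$ with the following property. For every $r$-coloring of the embeddings $A\to C$, there is an embedding $u:B\to C$ such that the maps $u\circ e$, for embeddings $e:A\to B$, all have the same color.
\end{thm}

It follows that the finite ordered algebras have this Ramsey property too. Indeed, regard $A$ and $B$ as structures with one partial function for each arity up to $|B|$, defined on the increasing tuples. Make the resulting $C$ into an ordered algebra by putting $F(s)=\min s$ wherever no value is specified.

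Suppose that several finite ordered algebras meet pairwise in a common subalgebra $Z$, and fix a linear order on their union extending the given orders. Their \emph{free amalgam} over $Z$, with this order, is obtained by putting $F(s)=\min s$ whenever $s$ is contained in none of them. In particular, the finite ordered algebras form a Fra\"\i ss\'e class. Let $\U$ be its limit. Thus $\U$ is countable and locally finite, isomorphisms between its finite subalgebras extend to automorphisms, and every finite extension of a finite subalgebra $W\subseteq\U$ embeds into $\U$ over $W$.

Let $\Gamma$ be the automorphism group of $\U$, and let $\Gamma_X$ be the pointwise stabilizer of $X$. The next lemma is an ordered version of a familiar fact about free amalgamation classes.

\begin{lem}\label{lem:meet}
Let $X$ and $Y$ be finite subalgebras of $\U$. Any subgroup $H$ of $\Gamma$ that contains $\Gamma_X$ and $\Gamma_Y$ also contains $\Gamma_{X\cap Y}$.
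\end{lem}

\begin{proof}
Let $Z=X\cap Y$, and consider the embeddings $X\to\U$ that fix $Z$ pointwise. For two of these, write $e\approx e'$ if $\gamma^{-1}\gamma'\in H$, where $\gamma,\gamma'\in\Gamma$ extend $e,e'$. Since $\Gamma_X\subseteq H$, this does not depend on the extensions chosen. It is an equivalence relation, and by homogeneity it depends only on the isomorphism type of the pair $(e,e')$ together with the subalgebra that their ranges generate. It suffices to show that $e\approx e'$ always holds.

Call $(e,e')$ \emph{free} if $e[X]\cup e'[X]$ is a free amalgam of the two ranges over $Z$. A free pair is \emph{tight} if, for each $x\in X\setminus Z$, the point $e'(x)$ is the immediate successor of $e(x)$ in this union. It is \emph{stacked} if $e(x)<e'(x')$ whenever $x,x'\in X\setminus Z$ lie in the same one of the intervals into which $Z$ divides the order. All tight pairs are isomorphic, and so are all stacked pairs.

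\emph{Tight pairs are equivalent.} Let $W=\gen{X\cup Y}$. Amalgamate $W$ freely over $Y$ with a second copy of itself, placing the copy $w'$ of each $w\in W\setminus Y$ immediately after $w$. Embed the result into $\U$ over $W$. The map $w\mapsto w'$ extends to some $\gamma\in\Gamma_Y\subseteq H$, and so $\mathrm{id}_X\approx\gamma\rest X$. Since $X\setminus Z$ is disjoint from $Y$, this pair is tight.

\emph{Stacked pairs are equivalent.} Let $n=2|X|$, and fix an irrational $\theta$ with $1/2<\theta<1$. Amalgamate freely over $Z$ copies $e_0[X],\dots,e_n[X]$ of $X$, ordered as follows. If $x_1<x_2<\cdots$ are the points of $X\setminus Z$ in one interval of $Z$, then the points $e_j(x_i)$ are arranged in that interval like the real numbers $i+j\theta$. Embed the result into $\U$ over $Z$. Each pair $(e_j,e_{j+1})$ is tight, so $e_0\approx e_n$, and $(e_0,e_n)$ is stacked.

Now let $e$ and $e'$ be arbitrary, and let $W$ be generated by their ranges. Amalgamate a new copy of $X$ freely with $W$ over $Z$, putting its points after those of $W$ in each interval of $Z$. Embedding the result over $W$ gives $e''$ such that $(e,e'')$ and $(e',e'')$ are both stacked. So $e\approx e''\approx e'$.
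\end{proof}

\begin{lem}\label{lem:invariant}
Let $\sim$ be a $\Gamma$-invariant equivalence relation on $\U^k$, and let $\vec y\in\U^k$. There is $J\subseteq\gen{\vec y}$ such that for all embeddings $e,e':\gen{\vec y}\to\U$,
\[e(\vec y)\sim e'(\vec y)\quad\Longleftrightarrow\quad e\rest J=e'\rest J.\]
\end{lem}

\begin{proof}
The set $H=\{\gamma\in\Gamma\mid\gamma(\vec y)\sim\vec y\}$ is a subgroup containing $\Gamma_{\gen{\vec y}}$. Let $J$ be a minimal subalgebra of $\gen{\vec y}$ with $\Gamma_J\subseteq H$. If $\gamma\in H$, then $\Gamma_{\gamma[J]}=\gamma\Gamma_J\gamma^{-1}\subseteq H$, and so lemma~\ref{lem:meet} and the minimality of $J$ give $\gamma[J]=J$. Since $J$ is finite and $\gamma$ preserves the order, $\gamma$ fixes $J$ pointwise. Thus $H=\Gamma_J$. The conclusion follows by extending $e$ and $e'$ to automorphisms.
\end{proof}

\begin{defn}
Let $B$ be a finite ordered algebra, let $\sim$ be an equivalence relation on $B^k$, and let $\chi$ be a function on $B^k$. The pair $(\sim,\chi)$ is \emph{canonical} on $B$ if for every $\vec y\in B^k$ there is $J\subseteq\gen{\vec y}$ such that, for all embeddings $e,e':\gen{\vec y}\to B$,
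\[\chi(e(\vec y))=\chi(e'(\vec y))\qquad\text{and}\qquad \bigl(\,e(\vec y)\sim e'(\vec y)\iff e\rest J=e'\rest J\,\bigr).\]
\end{defn}

The following is an analogue of the Erd\H os--Rado canonical Ramsey theorem. We obtain it from extreme amenability, in the manner of Bodirsky and Pinsker~\cite{BP}.

\begin{thm}\label{thm:canonical}
For every finite ordered algebra $B$ and all positive $k,r<\omega$, there is a finite ordered algebra $C$ such that for every equivalence relation $\sim$ on $C^k$ and every $\chi:C^k\to r$, the pair $(\sim,\chi)$ is canonical on some subalgebra of $C$ isomorphic to $B$.
\end{thm}

\begin{proof}
Suppose not. Write $\U$ as an increasing union of finite subalgebras. Each of them carries a pair that is canonical on no copy of $B$, and so by K\"onig's lemma, $\U$ carries one too. The set of all such pairs on $\U$ is then a nonempty compact space, in the topology of pointwise convergence, on which $\Gamma$ acts continuously.

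By Kechris, Pestov and Todorcevic~\cite[theorem 4.7]{KPT}, if a Fra\"\i ss\'e class of ordered structures has the Ramsey property, then every continuous action of the automorphism group of its limit on a nonempty compact Hausdorff space has a fixed point. So our space contains a $\Gamma$-invariant pair. But by homogeneity and lemma~\ref{lem:invariant}, an invariant pair is canonical on every finite subalgebra.
\end{proof}

\section{J\'onsson models in every possible cardinality}\label{sec:main}

We shall treat arithmetic and set theory together. In a model of $\ZFC$, an \emph{integer} is a member of the model's $\omega$. In a model of $\PA$, every element counts both as an integer and as an \emph{ordinal}, and finite sets and functions are understood by way of their codes.

Let us begin by placing a locally finite algebra inside an elementary extension of a given model. We apply theorem~\ref{thm:canonical} only to standard finite algebras and then use overspill, so we shall not need to know that it is provable in the model.

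\begin{thm}\label{thm:realize}
Let $M_0$ be a countable model of $\PA$ or $\ZFC$ with nonstandard integers, and let $A$ be a nonempty locally finite ordered algebra. Then there are an ordered algebra $C_0$ in $M_0$, which is a finite set of integers there, and an elementary extension $M$ of $M_0$ with integers $a_x$, for $x\in A$, such that:
\begin{enumerate}
\item The map $x\mapsto a_x$ is an embedding of $A$ into $C_0$, as interpreted in $M$.
\item Every $b\in M$ has the form $g(a_{x_1},\dots,a_{x_k})$, for some function $g\in M_0$ with domain $C_0^k$ and some $x_1,\dots,x_k\in A$.
\item Whenever $b$ has this form, there is a finite $J\subseteq A$ such that $b$ and the tuple $\gen{a_x\mid x\in J}$ are definable from each other, using $g$ and integers of $M_0$ as parameters.
\item Every integer of $M\setminus M_0$ lies above a nonstandard integer of $M_0$.
\item $M$ realizes only countably many types.
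\end{enumerate}
\end{thm}

\begin{proof}
Call a finite ordered algebra of $M_0$ \emph{rich} if every standard finite ordered algebra embeds into it. For each standard $n$ there is a finite ordered algebra into which all those of size at most $n$ embed. By overspill, $M_0$ has a rich algebra $C_0$, and we may take its elements to be integers. List as $g_0,g_1,\dots$ all the functions in $M_0$ whose domain is $C_0^k$ for some standard $k\ge1$.

We define rich subalgebras $C_0\supseteq C_1\supseteq\cdots$ in $M_0$. Suppose that $C_m$ is given and that $g_m$ has arity $k$. Let $\vec y\sim\vec z$ mean $g_m(\vec y)=g_m(\vec z)$. For an integer $n$, let $\chi_n(\vec y)$ be $g_m(\vec y)$ if this is an integer less than $n$, and let it be $n$ otherwise. Consider the following assertion about $n$ in $M_0$:
\begin{quote}
$C_m$ has a subalgebra into which every ordered algebra of size at most $n$ embeds, and on which $(\sim,\chi_n)$ is canonical.
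\end{quote}
This holds for every standard $n$. Indeed, choose a standard $B$ into which all algebras of size at most $n$ embed, and take $C$ from theorem~\ref{thm:canonical} for $B$, $k$ and $r=n+1$. Since $C_m$ is rich, it contains a copy of $C$, and the desired subalgebra is found within this copy. By overspill, the assertion holds for some nonstandard $n=n_m$. Let $C_{m+1}$ be a witness.

Now add to the elementary diagram of $M_0$ constants $a_x$, for $x\in A$, and the sentences
\[a_x\in C_m,\qquad a_x<^{C_0}a_y\ \text{ for }x<y,\qquad F^{C_0}(\{a_x\mid x\in s\})=a_{F(s)}.\]
Finitely many of these mention only finitely many members of $A$, which generate a finite subalgebra, and this embeds into every $C_m$. So the theory has a model $M^*$.

Let $M$ consist of the elements $g_m(a_{x_1},\dots,a_{x_k})$ of $M^*$. It contains $M_0$ and all the $a_x$, and it is closed under pairing. For any formula $\varphi(v,w)$ and any $g_m$, the finiteness of $C_0^k$ gives a function in $M_0$ that chooses, for each $\vec y$, a witness to $\exists v\,\varphi(v,g_m(\vec y))$ whenever there is one. So $M\prec M^*$ by the Tarski--Vaught test. This proves (1) and (2).

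Let $b=g_m(a_{x_1},\dots,a_{x_k})$, and let $D=\gen{x_1,\dots,x_k}\subseteq A$. Since $C_{m+1}$ is rich, $M_0$ contains a copy of $D$ inside it. Apply canonicity in $M_0$ to this copy and transfer the result to $M$. We obtain $J\subseteq D$ such that, for all embeddings $e,e':D\to C_{m+1}$ in $M$,
\[\chi_{n_m}(e(\vec x))=\chi_{n_m}(e'(\vec x))\qquad\text{and}\qquad\bigl(\,g_m(e(\vec x))=g_m(e'(\vec x))\iff e\rest J=e'\rest J\,\bigr).\]
One such embedding is $x\mapsto a_x$. Thus $b$ is the common value of $g_m(e(\vec x))$ for the embeddings $e$ that send each $x\in J$ to $a_x$. Conversely, $\gen{a_x\mid x\in J}$ is the common value of $e\rest J$ for the embeddings $e$ with $g_m(e(\vec x))=b$. Apart from $g_m$, the parameters in these definitions are coded by integers of $M_0$. This proves (3).

If $b$ is an integer less than $n_m$, then $b$ is the common value of $\chi_{n_m}(e(\vec x))$. Some such $e$ belongs to $M_0$, so $b\in M_0$. This proves (4).

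It also shows that if $g_m$ takes only the values $0$ and $1$, then $g_m(a_{x_1},\dots,a_{x_k})$ depends only on $m$ and the isomorphism type of $(D,\vec x)$. Apply this to the characteristic functions of the formulas $\varphi(g(\vec y))$. It follows that the type of $g(a_{x_1},\dots,a_{x_k})$ depends only on $g$ and the isomorphism type of $(D,\vec x)$. There are countably many possibilities for these, and tuples are coded by single elements. This proves (5).
\end{proof}

Next, we choose $M_0$ so that a large submodel of $M$ must contain the parameters appearing in (3). This combines Paris's models with definable ordinals~\cite{Paris} with a sparseness argument like that of Blass~\cite{Blass}. Note that finite sets of tuples of ordinals are definably coded by ordinals.

\begin{lem}\label{lem:base}
Every completion $T$ of $\PA$ or $\ZFC$ has a countable model $M_0$ with a nonstandard integer $c$ such that:
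\begin{enumerate}
\item Every ordinal of $M_0$ is definable from $c$.
\item Suppose that $M_0\prec M$, and that every integer of $M\setminus M_0$ lies above a nonstandard integer of $M_0$. If $E$ is a finite set of ordinals in the sense of $M_0$, and $b\in M\setminus M_0$ belongs to $E$ in $M$, then $c$ is definable from $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Any completion of $T$ in the language with a new constant $c$ has a countable model satisfying (1). Indeed, a formula satisfied by some ordinal is satisfied by a least one, which is definable. So the type of an undefinable ordinal is nonprincipal and can be omitted.

If $T$ has a definable nonstandard integer, let $c$ be that integer. Then (2) is trivial. So assume that all definable integers are standard, and list as $f_0,f_1,\dots$ the parameter-free definable functions from integers to integers. We define unbounded definable sets of integers $X_0\supseteq X_1\supseteq\cdots$, beginning with the set of all integers. If $T$ says that $f_k$ is bounded on $X_k$, let $X_{k+1}=X_k$. Otherwise, thin out $X_k$ by a recursion in $T$ to an unbounded set $X_{k+1}$ such that
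\[n<f_k(n')\qquad\text{whenever $n<n'$ belong to $X_{k+1}$.}\]
Let $M_0$ satisfy (1) and a completion of $T$ which says that $c\in X_k$ and $c>k$ for every $k<\omega$.

Suppose that $M$, $E$ and $b$ are as in (2). By (1), there is a definable function $n\mapsto E(n)$ from integers to finite sets of ordinals with $E(c)=E$. Let $n_b\le c$ be the least $n$ with $b\in E(n)$. This is definable from $b$. If $n_b$ were standard, then the size of $E(n_b)$ would be definable, and hence standard. Then $b$ would be definable, although $b\notin M_0$. So $n_b$ is nonstandard, and there is a nonstandard integer $d\in M_0$ with $d\le n_b$.

By (1), we have $d=f_k(c)$ for some $k$. The function $f_k$ is unbounded on $X_k$, since otherwise its least upper bound there would be definable, and hence standard. So every $n<c$ in $X_{k+1}$ satisfies $n<f_k(c)\le n_b$. Thus $c$ is the least element of $X_{k+1}$ that is at least $n_b$.
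\end{proof}

Although the preceding lemma concerns only ordinals, the axiom of choice will allow us to control all the elementary submodels. The following fact is well known; compare~\cite{Enayat}.

\begin{obs}\label{obs:choice}
Suppose that $N\prec M\models\ZFC$. Then $N$ has as many ordinals as it has elements, and if $N$ contains every ordinal of $M$, then $N=M$.
\end{obs}

\begin{proof}
For each ordinal $\alpha\in N$, the model $N$ contains a function from an ordinal onto $V_\alpha^M$. Both claims follow.
\end{proof}

\begin{thm}\label{thm:main}
For any completion $T$ of $\PA$ or $\ZFC$ and any infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item There is a J\'onsson algebra of size $\kappa$.
\item $T$ has a J\'onsson model of size $\kappa$.
\item $T$ has a J\'onsson model of size $\kappa$ that realizes only countably many types.
\end{enumerate}
\end{thm}

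\begin{proof}
Statement (3) implies (2), and (2) implies (1) because a J\'onsson model expanded by Skolem functions is a J\'onsson algebra. Assume (1). If $\kappa=\omega$, take a countable model of $T$ in which every ordinal is definable, obtained by omitting a type as above. It has no proper elementary submodel, by observation~\ref{obs:choice} in the case of $\ZFC$.

So suppose that $\kappa$ is uncountable. Let $A=(\kappa,<,F)$ be given by lemma~\ref{lem:locfin}, let $M_0$ and $c$ be given by lemma~\ref{lem:base}, and let $M$ be given by theorem~\ref{thm:realize}. Then $M$ has size $\kappa$ and realizes only countably many types.

Suppose that $N\prec M$ has size $\kappa$. Then $N$ has $\kappa$ many ordinals. Each ordinal of $M$ has the form $g(a_{x_1},\dots,a_{x_k})$, where we may take $g\in M_0$ to have only ordinal values. Such a $g$ is coded by an ordinal of $M_0$, and so is definable from $c$.

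Choose an ordinal $b\in N\setminus M_0$, and write it in this form. It belongs to the range of $g$, which is a finite set of ordinals in $M_0$. By theorem~\ref{thm:realize}(4) and lemma~\ref{lem:base}(2), we conclude that $c\in N$.

Let $X=\{x<\kappa\mid a_x\in N\}$. By theorem~\ref{thm:realize}(3), each ordinal of $N$ is interdefinable over $c$ with a tuple $\gen{a_x\mid x\in J}$, and then $J\subseteq X$. Since $N$ has $\kappa$ many ordinals, $X$ has size $\kappa$. Also, $C_0$ is definable from $c$, so $X$ is closed under $F$. By the choice of $F$, it follows that $X=\kappa$. Thus $N$ contains $c$ and every $a_x$, and hence every ordinal of $M$. So $N=M$, again using observation~\ref{obs:choice} in the case of $\ZFC$.
\end{proof}

\begin{cor}
Every completion of $\PA$ or $\ZFC$ has J\'onsson models of size $\aleph_n$ for each $n<\omega$, of size $\aleph_{\omega+1}$, and of size $\lambda^+$ for each regular $\lambda$. If $V=L$, then it has J\'onsson models of every infinite size.
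\end{cor}

The axiom of choice cannot be dropped from theorem~\ref{thm:main}. Symmetry among Cohen reals, which is what refutes Ehrenfeucht's lemma in~\cite{FGH}, can in the absence of choice rule out J\'onsson models altogether.

\begin{thm}\label{thm:ZF}
If $\ZF$ is consistent, then there is a completion of $\ZF$ with no J\'onsson model of any size.
\end{thm}

\begin{proof}
In the basic Cohen model over $L$, the distinguished infinite set $A$ of Cohen reals has the following two properties~\cite{HL}.
\begin{enumerate}
\item Every set is ordinal definable from $A$ and a finite sequence of members of $A$.
\item Suppose that $s$ is a finite sequence from $A$, that $a\in A$ does not occur in $s$, and that $\varphi(a)$ holds, where $\varphi$ has only $A$, $s$ and ordinals as parameters. Then $\varphi(a')$ holds for infinitely many $a'\in A$.
\end{enumerate}
By reflection, the existence of such a set is expressed by a single sentence. Let $T$ be a completion of $\ZF$ containing it.

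Given $M\models T$, fix such a set $A$ in $M$ and some $a\in A$. Let $N$ consist of the sets that $M$ regards as ordinal definable from $A$ and a finite sequence from $A\setminus\{a\}$. By (2), we have $a\notin N$. By (1), there is a definable function $\Theta$ such that every element of $M$ is $\Theta(\alpha,A,s,a)$ for some ordinal $\alpha$ and some sequence $s$ omitting $a$. Since $\alpha,s\in N$, we have $|N|=|M|$.

Suppose that $M\models\varphi(y,p)$, where $p\in N$. We may write $y=\Theta(\alpha,A,s,a)$ with $s$ omitting $a$ and long enough that $p$ is ordinal definable from $A$ and $s$. By (2), there is $a'\ne a$ in $A$ with $M\models\varphi(\Theta(\alpha,A,s,a'),p)$. This witness lies in $N$. So $N$ is a proper elementary submodel of $M$ of the same size.
\end{proof}

\begin{question}
Which completions of $\ZF$ have uncountable J\'onsson models?
\end{question}

\section{Long models with few types}\label{sec:long}

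The uncountable models of $\PA$ just constructed are cofinal extensions of countable models. We now turn to \emph{$\kappa$-like} models, those of size $\kappa$ whose proper initial segments are all smaller. The plan is to add one generator $a_\beta$ for each $\beta<\kappa$, in such a way that the steps of a walk from $\beta$ down to $\xi$ can be defined from the pair $(a_\xi,a_\beta)$.

Fix a completion $T$ of $\PA$. A \emph{term} is a parameter-free definable function, and we list the binary terms effectively as $t_0,t_1,\dots$. We identify finite binary strings with numbers, so that each string is at least as large as its length. Write $[\sigma]$ for the set of positions at which $\sigma$ has the digit $1$. All members of $[\sigma]$ are less than $\sigma$.

A set of strings is \emph{dense above} $\sigma$ if every extension of $\sigma$ has an extension in the set. It is \emph{dense} if it is dense above the empty string, and \emph{nowhere dense} if it is dense above no string. A set $G\subseteq M\models T$ is \emph{generic} if, for each $\ell\in M$, the characteristic string $G\rest\ell$ belongs to $M$, and every dense set definable with parameters in $M$ contains one of these strings.

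We first construct a version of Gaifman's minimal types~\cite{Gaifman} that can be directed along any generic set.

\begin{lem}\label{lem:dense}
There is an effective sequence of formulas defining sets $D_0\supseteq D_1\supseteq\cdots$ such that, for each $n$, the theory $T$ proves that $D_n$ is dense and that, for every $y$, densely many strings $\sigma$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $t_n(x,y)$ has the same value for all $x\in D_{n+1}$ extending $\sigma$.
\item[(b)] For all $x\in D_{n+1}$ extending $\sigma$, we have $x^-<t_n(x,y)<x^+$, where $x^-$ and $x^+$ are the neighbors of $x$ in the increasing enumeration of $D_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_0$ be the set of all strings. Given $D_n$, we work in $T$ and write $t=t_n$. List all pairs of a string and a number as $(\sigma_i,y_i)$. We define by recursion numbers $x_0<x_1<\cdots$ and dense sets $D_n=E_0\supseteq E_1\supseteq\cdots$, always making the least possible choice. Each $E_i$ is described by a finite list of restrictions on $D_n$, so the recursion can be carried out in $\PA$.

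At step $i$, suppose first that $\{x\in E_i\mid t(x,y_i)=v\}$ is dense above $\tau$, for some $v$ and some $\tau$ extending $\sigma_i$. We may take $\tau$ longer than all $x_j$ with $j<i$. Obtain $E_{i+1}$ by removing from $E_i$ the extensions $x$ of $\tau$ with $t(x,y_i)\ne v$. This leaves a dense set. If there are no such $v$ and $\tau$, call $i$ \emph{free} and let $E_{i+1}=E_i$. In that case, each of the sets
\[Y_{i,v}=\{x\in E_i\mid x\text{ extends }\sigma_i\text{ and }t(x,y_i)=v\}\]
is nowhere dense.

Now choose $x_i\in E_{i+1}$ extending $\sigma_i$. If $i>0$, we also require that $x_i$ exceed $x_{i-1}$ and all $t(x_{i-1},y_j)$ with $j<i$, and that it avoid $Y_{j,v}$ for all free $j\le i$ and all $v\le x_{i-1}$. This is possible because a finite union of nowhere dense sets is nowhere dense.

The set $D_{n+1}$ of all the $x_i$ is dense. Given $\sigma$ and $y$, let $(\sigma,y)=(\sigma_i,y_i)$. If $i$ is not free, then the string $\tau$ chosen at step $i$ satisfies (a). If $i$ is free, then every extension of $\sigma$ longer than $x_0,\dots,x_i$ satisfies (b).
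\end{proof}

If $t_n$ is the characteristic function of a formula $\varphi(x,y)$, then (b) is impossible. So for each $y$, densely many strings $\sigma$ \emph{decide} $\varphi(x,y)$, in the sense that it has the same truth value for all $x\in D_{n+1}$ extending $\sigma$.

\begin{lem}\label{lem:step}
If $G$ is generic for $M\models T$, then $M$ has a proper elementary end extension $M(a)$, generated by $M$ and $a$, such that $a$ belongs to every $D_n$ and $[a]\cap M=G$. Moreover, $a$ is definable from every element of $M(a)\setminus M$, and the elements definable from $a$ are cofinal in $M(a)$.
\end{lem}

\begin{proof}
Since the $D_n$ are dense, compactness gives an elementary extension of $M$ containing a string $a$ that lies in every $D_n$ and extends every $G\rest\ell$. This element lies above $M$. Let $M(a)$ be the Skolem closure of $M\cup\{a\}$.

Consider an element $b=t_n(a,m)$, where $m\in M$. Some initial segment of $G$ satisfies (a) or (b) for $y=m$. In case (a), we have $b\in M$. In case (b), we have $a^-<b<a^+$, and $a^-$ lies above $M$ because $D_{n+1}$ is unbounded in $M$. So $b$ lies above $M$. Furthermore, $a$ is either the greatest element of $D_{n+1}$ that is at most $b$, or the least one above $b$, and so $a$ is definable from $b$. Finally, $b\le\max_{y\le a}t_n(a,y)$.
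\end{proof}

Next we need generic sets that are determined by single elements. If $\rho$ is a string of length $u$ and $s$ is a longer string, let $\rho*s$ be the result of replacing the first $u$ digits of $s$ by $\rho$.

\begin{lem}\label{lem:tail}
There is an effective sequence of terms $s_0(u),s_1(u),\dots$, each a string extending the one before, with the following property. Suppose that the elements definable from $u$ are cofinal in $M\models T$, and let $\Tail(u)=\bigcup_{k<\omega}[s_k(u)]$. Then $u$ is the least element of $\Tail(u)$, and for every string $\rho\in M$ of length $u$, the set $[\rho]\cup\Tail(u)$ is generic for $M$. Its initial segments are exactly those of the strings $\rho*s_k(u)$.
\end{lem}

\begin{proof}
Let $s_0(u)$ consist of $u$ zeros followed by a $1$. List as $(\psi_k,h_k)$ all pairs consisting of a formula $\psi(\sigma,y)$ and a unary term. Let $s_{k+1}(u)$ be the least extension $s$ of $s_k(u)$ such that, for every $\rho$ of length $u$ and every $y\le h_k(u)$ for which $\psi_k(\cdot,y)$ defines a dense set, some initial segment of $\rho*s$ lies in that set. There is such an $s$, since the finitely many pairs $(\rho,y)$ can be handled in turn.

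Every $y\in M$ lies below some $h(u)$, so every definable dense set is met. In particular, the lengths of the $s_k(u)$ are cofinal in $M$.
\end{proof}

Say that a regular uncountable cardinal $\kappa$ \emph{has a square avoiding a stationary set} if there are a stationary set $E\subseteq\kappa$ of limit ordinals and closed unbounded sets $C_\beta\subseteq\beta$, for the limit ordinals $\beta<\kappa$, such that
\[\delta\notin E\ \text{ and }\ C_\delta=C_\beta\cap\delta\qquad\text{whenever $\delta<\beta$ is a limit point of $C_\beta$.}\]
This is always true of $\omega_1$: let each $C_\beta$ have order type $\omega$, and let $E$ be the set of countable limit ordinals. Jensen~\cite{Jensen} proved that in $L$ it is true of every regular uncountable cardinal that is not weakly compact.

\begin{thm}\label{thm:long}
If $\kappa$ has a square avoiding a stationary set, then every completion $T$ of $\PA$ has a $\kappa$-like J\'onsson model in which every realized type is computable from $T$.
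\end{thm}

\begin{proof}
Split $E$ into disjoint stationary sets $E_\eta$, for $\eta<\kappa$. If $\delta\in E_\eta$ and $\delta>\eta$, say that $\delta$ has \emph{label} $\eta$. Other ordinals have no label.

We build a continuous chain of elementary end extensions $\gen{M_\beta\mid\beta<\kappa}$, starting with the prime model $M_0$ of $T$. At stage $\beta$ we define a generic set $G_\beta$ for $M_\beta$, and let $M_{\beta+1}=M_\beta(a_\beta)$ be given by lemma~\ref{lem:step}.

Let $G_0=\Tail(0)$ and $G_{\gamma+1}=\Tail(a_\gamma)$. These are generic by lemma~\ref{lem:tail}. Note that $a_\gamma$ is the least element of $[a_{\gamma+1}]$.

Suppose that $\beta$ is a limit ordinal. For $\gamma\in C_\beta$, define the \emph{block}
\[P_\gamma=\begin{cases}[a_\gamma]\cup[a_{\gamma+1}]&\text{if $\gamma$ is a limit point of $C_\beta$,}\\ [a_{\gamma+1}]&\text{otherwise,}\end{cases}\]
and let $H_\beta$ be the union of these blocks. If $\beta$ has no label, let $G_\beta=H_\beta$. If it has label $\eta$, let
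\[G_\beta=\{a_\eta\}\cup\{x\in H_\beta\mid x>a_\eta\}.\]

\emph{The set $G_\beta$ is generic.} If $\delta<\beta$ is a limit point of $C_\beta$, then $\delta$ has no label and $C_\delta=C_\beta\cap\delta$. So $[a_\delta]\cap M_\delta=H_\delta$ is exactly the union of the blocks $P_\gamma$ with $\gamma<\delta$. This has two consequences.
\begin{enumerate}
\item[(i)] If $\gamma$ is least such that $x\in P_\gamma$, then $x\notin M_\gamma$.
\item[(ii)] For $\gamma\in C_\beta$, the union of the blocks up to and including $P_\gamma$ is a union of finitely many of them.
\end{enumerate}
For (ii), note that if $\delta\le\gamma$ is the largest limit point of $C_\beta$ up to $\gamma$, then $P_\delta$ contains all earlier blocks, and $C_\beta\cap[\delta,\gamma]$ is finite. If there is no such $\delta$, then $C_\beta\cap\gamma$ is finite.

By (i), only the blocks up to $P_\gamma$ contribute to $H_\beta\cap M_{\gamma+1}$. Each of these, apart from the part $[a_{\gamma+1}]$ of $P_\gamma$, lies below $a_\gamma$ and is coded in $M_{\gamma+1}$. So by (ii), for every $\gamma\in C_\beta$ above the label of $\beta$, if there is one, we have
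\begin{equation}\label{eq:tail}
G_\beta\cap M_{\gamma+1}=[\rho]\cup\Tail(a_\gamma)\quad\text{for some string $\rho\in M_{\gamma+1}$ of length $a_\gamma$.}
\end{equation}
This set is generic for $M_{\gamma+1}$ by lemma~\ref{lem:tail}. These models form an elementary chain with union $M_\beta$, so $G_\beta$ is generic for $M_\beta$.

This completes the construction. The union $M$ of the chain is $\kappa$-like, and it is generated by the $a_\beta$.

\emph{The model $M$ is J\'onsson.} The least element of $[a_\beta]$ is $a_\gamma$ if $\beta=\gamma+1$, and it is $a_\eta$ if $\beta$ has label $\eta$. There is one further definable step. Suppose that $\beta$ is a limit ordinal and that $\xi\in\beta\setminus C_\beta$ lies above the label of $\beta$, if any. Let $\gamma=\min(C_\beta\setminus\xi)$. Then
\begin{equation}\label{eq:walk}
a_\gamma\text{ is the least element of $[a_\beta]$ above $a_\xi$.}
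\end{equation}
Indeed, the blocks before $P_\gamma$ have indices less than $\xi$, so they lie below $a_\xi$. Since $\gamma$ is not a limit point of $C_\beta$, the least element of $P_\gamma$ is $a_\gamma$. By (i), later blocks add only elements above $M_{\gamma+1}$.

Now let $N\prec M$ have size $\kappa$, and let $X=\{\beta<\kappa\mid a_\beta\in N\}$. Every element of $M_{\beta+1}\setminus M_\beta$ defines $a_\beta$, so $X$ is unbounded in $\kappa$. We claim that $X$ contains each of its limit points $\delta$ that belongs to $E$.

Otherwise, let $\beta>\delta$ be the least element of $X$ above $\delta$. It is not a successor ordinal, since its predecessor would also be in $X$. If $\beta$ has a label, then the label is in $X$, and so is less than $\delta$. Since $\delta\in E$, the set $C_\beta\cap\delta$ is bounded in $\delta$. Choose $\xi\in X\cap\delta$ above this set and above the label. By~\eqref{eq:walk}, the ordinal $\min(C_\beta\setminus\xi)$ belongs to $X$. But it lies in $[\delta,\beta)$, a contradiction. This proves the claim.

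For each $\eta<\kappa$, the stationary set $E_\eta$ contains a limit point $\delta>\eta$ of $X$. Then $\delta\in X$, and $\delta$ has label $\eta$, so $\eta\in X$. Hence $N=M$.

\emph{Every realized type is computable from $T$.} This is true in the prime model, and it is preserved at limit stages. Suppose that it is true in $M_\beta$. Each element of $M_{\beta+1}$ is a term in $a_\beta$ and some $m\in M_\beta$, so it suffices to compute the type of $(a_\beta,m)$.

There is an elementary initial segment $M'$ of $M_\beta$, containing $m$, such that $G_\beta\cap M'$ is a generic set of the form $[\rho]\cup\Tail(u)$ with $\rho,u\in M'$. For limit $\beta$ this follows from~\eqref{eq:tail}, and otherwise we take $M'=M_\beta$. Given a formula $\varphi(x,y)$, some string $\rho*s_k(u)$ decides $\varphi(x,m)$, by genericity. Using the type of $(\rho,u,m)$ as an oracle, we can search for such a $k$ and read off the truth value decided. This is the truth value of $\varphi(a_\beta,m)$, because $a_\beta$ extends $\rho*s_k(u)$ and lies in every $D_n$. Since the type of $(\rho,u,m)$ is computable from $T$, so is the type of $(a_\beta,m)$.
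\end{proof}

\begin{cor}\label{cor:long}
Every completion of $\PA$ has an $\omega_1$-like J\'onsson model realizing only countably many types. If $V=L$, then it has a $\kappa$-like J\'onsson model realizing only countably many types, for every regular uncountable $\kappa$ that is not weakly compact.
\end{cor}

Theorem~\ref{thm:main} gives J\'onsson models of size $\aleph_2$ outright. For $\aleph_2$-like models, however, our proof uses a square principle, and we do not know whether this is necessary.

\begin{question}
Does $\ZFC$ prove that $\PA$ has an $\aleph_2$-like J\'onsson model?
\end{question}

\end{document}
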